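\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Bryant surfaces with two embedded ends]
{Bryant surfaces of every genus with two embedded ends and ramified
values of Gauss maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every genus, hyperbolic space contains complete
immersed surfaces of constant mean curvature one with exactly two
ends, both embedded. Such surfaces had been found by computer up to
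genus twenty. When the ends are apparent singularities of the
equation satisfied by the spinors, the period problem becomes a
polynomial equation, and we show that all its roots are real and
simple. The resulting surfaces deform into irreducible ones and have
counterparts in de Sitter space. Finally, we show that the totally
ramified value number of the Gauss map of a complete surface of
finite total curvature can exceed $5/2$, both for these surfaces and
for minimal surfaces in Euclidean space.
\end{abstract}

\subjclass{Primary: 53A10. Secondary: 53C42, 53A35, 34M35}
\keywords{Bryant surfaces, hyperbolic space, catenoid cousin, Heun
equation, apparent singularities, Gauss map}

\maketitle

\section{Introduction}

This paper is concerned with Bryant surfaces, {\it i.e.} surfaces of
constant mean curvature one (CMC-$1$) in hyperbolic space $\h^3$, that
are complete, have finite total curvature and have two embedded ends.
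In $\R^3$, Schoen \cite{schoen} proved that the catenoid is the only
minimal surface with these properties. In $\h^3$ the analogous
statement holds for properly embedded surfaces \cite{lr,chr}, but
Rossman and Sato \cite{rs} found immersed examples of genus one.
Fujimori and Rossman \cite{fr} then found examples of each genus up to
twenty, in $\h^3$ and in de Sitter space.

Both works solve the period problem by computer, one genus at a time.
The known constructions in arbitrary genus, by deformation of minimal
surfaces \cite{ruy97} or by gluing horospheres \cite{pp,traizet}, do
not give two embedded ends, and to our knowledge it has remained open
whether such surfaces exist in every genus. Our main aim is to prove
that they do.

We use the method by which Daniel \cite{daniel}, following Riemann,
studied minimal disks bounded by three lines and trinoids. There the
spinors solve a Fuchsian equation whose singularities are all apparent
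except for three. The absence of logarithms is a polynomial condition,
and the remaining monodromy is rigid, so that it can be identified
without integrating the equation. Conditions of this kind were also
used for reducible Bryant surfaces of genus zero in \cite{ruy04}.

We start from the data of \cite{rs,fr}. They live on a cyclic cover of
the sphere of genus $\gamma$ and degree $\gamma+1$, and they depend on
a conformal parameter $p$ and on the growth $1-\mu$ of the ends. We
first observe that they lead to a Heun equation on the sphere. If
$\mu=(\gamma+1)N$ for an integer $N\geqslant2$, then the two ends can
be apparent singularities of this equation, in which case its
projective monodromy is cyclic. We prove that this happens exactly
when
$$\det T(p)=0,$$
where $T(p)$ is an explicit tridiagonal matrix of size $N-1$
(proposition \ref{apparent}). This equation has $N-1$ solutions $p^2$,
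all real, simple and greater than $1$ (proposition \ref{roots}). Hence
there are infinitely many Bryant surfaces with two embedded ends in
each genus (theorem \ref{existence} and corollary \ref{everygenus}).

We next prove that each solution belongs to an analytic family along
which $\mu$ varies and the monodromy becomes irreducible (theorem
\ref{deformation}). We also obtain examples of every genus in de
Sitter space (corollary \ref{desitter}). No computer calculation is
used. On the other hand, we do not determine all the values of $\mu$
that occur.

The last section deals with a second question. For a complete minimal
or Bryant surface of finite total curvature whose Gauss map is
meromorphic at the ends, the totally ramified value number $\nu$ of
this map is less than $4$ \cite{kkm,kawakami}. The largest value found
so far is $5/2$. It is attained by a surface of Miyaoka and Sato
\cite{ms} and by the examples of Kawakami and Watanabe \cite{kw} and of
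Matsumoto \cite{matsumoto}. The method above gives a Bryant surface
with $\nu=8/3$ (theorem \ref{eightthirds}). We also point out that the
Hoffman--Meeks surface of genus two has $\nu=3$ (proposition
\ref{three}). Thus $5/2$ is an upper bound in neither space.

\section{Preliminaries}

Throughout, $\bar M$ is a compact Riemann surface of genus $\gamma$ and
$M=\bar M\setminus\{e_1,\dots,e_r\}$. The Schwarzian derivative of a
function $h$ is denoted by $\rmS h$ and is regarded as a quadratic
differential.

A regular singularity of a linear equation of order two is called
apparent if the projective monodromy around it is trivial. This means
that its exponents differ by a nonzero integer and that no solution
contains a logarithm. The equation is called unitarizable if its
projective monodromy group is conjugate to a subgroup of
$\mathrm{PSU}_2$, or equivalently if this group fixes a point of
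$\h^3$.

\subsection{Bryant representation}

The following facts can be found in \cite{bryant,uy93,uy97}. Let $G$ be
a nonconstant meromorphic function and $\omega$ a meromorphic $1$-form
on $\bar M$. We say that $(G,\omega)$ is regular on $M$ if
$(1+|G|^2)^2|\omega|^2$ is a Riemannian metric on $M$. In this case the
system
\begin{equation}\label{system}
\rmd F=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}F\,\omega
\end{equation}
is holomorphic on $M$. If $F$ is a solution on the universal cover with
values in $\mathrm{SL}_2(\C)$, then $x=FF^*$ is a conformal CMC-$1$
immersion into $\h^3$. Its hyperbolic Gauss map is $G$, its Hopf
differential is $Q=\omega\,\rmd G$, and its secondary Gauss map is
$g=-\rmd F_{22}/\rmd F_{21}$. Its metric and its curvature form are
\begin{equation}\label{metric}
(1+|g|^2)^2\left|\frac{Q}{\rmd g}\right|^2,\qquad
-\frac{4|\rmd g|^2}{(1+|g|^2)^2}.
\end{equation}

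Analytic continuation along a loop multiplies $F$ on the right by a
constant matrix. The immersion $x$ is well defined on $M$ if and only
if all these matrices belong to $\mathrm{SU}_2$. Replacing $F$ by $FA$
with $A\in\mathrm{SL}_2(\C)$ conjugates them by $A$. The immersion is
called reducible if they have a common eigenvector.

We will use the following theorem of Umehara and Yamada \cite{uy97}: if
$x:M\to\h^3$ is complete and of finite total curvature, and if $G$ is
meromorphic on $\bar M$, then
\begin{equation}\label{osserman}
\deg G\geqslant\gamma+r-1,
\end{equation}
with equality if and only if all the ends are embedded. Moreover, the
end $e_j$ converges to the point $G(e_j)$ of the asymptotic boundary.
If it is embedded and $Q$ has a double pole at $e_j$, then it is
asymptotic to an end of a catenoid cousin \cite{st}; such an end is
called catenoidal.

\subsection{The equations satisfied by the spinors}

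We set
$$X=(F_{21},F_{22}),\qquad Y=(F_{11}-GF_{21},\,F_{12}-GF_{22}).$$
Up to sign, the components of $Y\sqrt\omega$ are the spinor data of the
minimal cousin of $x$.

\begin{lemma}\label{spinors}
We have
\begin{equation}\label{XY}
\rmd X=Y\omega,\qquad\rmd Y=-X\,\rmd G.
\end{equation}
In a local coordinate $z$ in which $\omega=w\,\rmd z$, the components
of $X$ and those of $Y$ are bases of solutions of
\begin{equation}\label{eqXY}
X''-\frac{w'}{w}X'+wG'X=0,\qquad Y''-\frac{G''}{G'}Y'+wG'Y=0
\end{equation}
respectively. Both bases have the same monodromy matrices as $F$.
Moreover $g=-Y_2/Y_1$ and $\rmS g=\rmS G+2Q$.
\end{lemma}

\begin{proof}
Equations (\ref{XY}) are a rewriting of (\ref{system}). They imply
(\ref{eqXY}) and $g=-Y_2/Y_1$. Since $X_1Y_2-X_2Y_1=-\det F=-1$, neither
Wronskian vanishes identically. The vectors $X$ and $Y$ are
combinations of the rows of $F$ with single-valued coefficients, which
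gives the assertion on the monodromy. Finally, in the coordinate $G$ we
have $\rmd^2Y/\rmd G^2+(\omega/\rmd G)Y=0$, so the Schwarzian derivative
of $g$ in this coordinate is $2\omega\,\rmd G$.
\end{proof}

\begin{lemma}\label{closing}
Let $(G,\omega)$ be regular on $M$. Assume that at each point $e_j$ the
form $Q$ has a pole of order $m_j\in\{1,2\}$, and that the exponents of
the equation for $Y$ differ by a real number $\mu_j>0$ with
$m_j+\mu_j\geqslant2$. Assume also that equations (\ref{eqXY}) are
unitarizable. Then, for a suitable choice of $F$, the map $x$ is a
complete CMC-$1$ immersion of $M$ with finite total curvature. If
$\deg G=\gamma+r-1$, then its ends are embedded.
\end{lemma}

\begin{proof}
The monodromy matrices of $F$ have determinant $1$, so we can choose
$F$ in such a way that they belong to $\mathrm{SU}_2$. Then $x$ is well
defined on $M$.

Let $z$ be a coordinate centred at $e_j$. The monodromy of $g$ around
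$e_j$ is a rotation, so there is no logarithm. After a rotation of the
sphere, which does not change (\ref{metric}), we have $g=z^{\mu_j}h$
with $h$ holomorphic and $h(0)\neq0$. Hence the metric is comparable to
$|z|^{2(1-m_j-\mu_j)}|\rmd z|^2$, which is complete at $0$, and the
curvature form is integrable. The last assertion is the equality case
of (\ref{osserman}).
\end{proof}

\section{Bryant surfaces with two embedded ends}

In this section we fix an integer $\gamma\geqslant1$ and we set
$$n=\gamma+1,\qquad\beta=\frac\gamma n.$$

\subsection{The data and the Heun equation}

Let $p\in\C$ with $p^2\notin\{0,1\}$, let $q=1/p$, and let $\mu>1$ be
real. We denote by $\bar M_p$ the compact Riemann surface defined by
\begin{equation}\label{curve}
G^n=t\left(\frac{t-p}{t-q}\right)^\gamma,
\end{equation}
and by $M_p$ the complement of the points above $t=0$ and $t=\infty$.
We set
\begin{equation}\label{data}
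\omega=c\,\frac{\rmd t}{tG},\qquad c=\frac{1-\mu^2}{4n}.
\end{equation}
Up to normalization, these are the data of \cite{rs,fr}. Replacing $p$
by $-p$ amounts to replacing $t$ by $-t$.

We write $\vartheta=t\frac{\rmd}{\rmd t}$ and
$$L=\frac{\vartheta G}{G}=\frac1n+\frac{\beta(p-q)t}{(t-p)(t-q)}.$$
By (\ref{XY}) we have $Y=G\,\vartheta X/c$, and the equation for $X$
becomes
\begin{equation}\label{heun}
\vartheta^2X+L(\vartheta+c)X=0.
\end{equation}
This is an equation on the $t$-sphere. Its singularities are $0$,
$\infty$, $p$ and $q$, and they are regular. We set
$$\rho=-\frac{\mu+1}{2n},\qquad\theta=\frac\mu n,\qquad
\kappa=\frac{(\mu+1)^2}{4n}.$$
Then $\vartheta^2+(\vartheta+c)/n=(\vartheta-\rho)(\vartheta-\rho-\theta)$
and $\rho+c=-\kappa$. Thus (\ref{heun}) can be written $\cL X=0$, where
\begin{equation}\label{operator}
\cL=(t-p)(t-q)(\vartheta-\rho)(\vartheta-\rho-\theta)
+\beta(p-q)t(\vartheta+c).
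\end{equation}
At $0$ and at $\infty$, the Frobenius solutions behave like $t^\rho$
and $t^{\rho+\theta}$. The exponents are $0$ and $1/n$ at $p$, and they
are $0$ and $1+\beta$ at $q$.

\begin{lemma}\label{geometry}
If equation (\ref{heun}) is unitarizable, then the data
(\ref{curve}), (\ref{data}) define a complete CMC-$1$ immersion
$x:M_p\to\h^3$ of genus $\gamma$ and total curvature
$-4\pi(\gamma+\mu)$. It has two ends, which are embedded and catenoidal
and have distinct asymptotic boundary points.
\end{lemma}

\begin{proof}
The integers $1$ and $\gamma$ are prime to $n$. Hence the map
$t:\bar M_p\to\bar\C$ has degree $n$ and is totally ramified above $0$,
$\infty$, $p$ and $q$. So $\bar M_p$ has genus $n-1=\gamma$, and $M_p$
has two punctures.

The function $G$ has zeros of orders $1$ and $\gamma$ above $0$ and
$p$, and poles of orders $1$ and $\gamma$ above $\infty$ and $q$. In
particular $\deg G=\gamma+1$. The form $\rmd t/t$ has zeros of order
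$\gamma$ above $p$ and $q$ and no other zero. Hence $\omega$ is
holomorphic on $M_p$, and its only zero there is above $q$, with order
$2\gamma$. Thus $(G,\omega)$ is regular on $M_p$.

In a coordinate $z$ centred at either puncture we have
$$Q=c\,\frac{\rmd t}{t}\frac{\rmd G}{G}\sim
\frac{1-\mu^2}{4}\frac{\rmd z^2}{z^2},$$
and $G$ is unbranched. By lemma \ref{spinors} we get
$\rmS g\sim\frac{1-\mu^2}{2}z^{-2}\rmd z^2$, so the exponents differ by
$\mu$. The monodromy group of $F$ is a subgroup of that of
(\ref{heun}), so lemma \ref{closing} applies. The two ends converge to
$G=0$ and $G=\infty$.

The spherical metric $4|\rmd g|^2/(1+|g|^2)^2$ has angle $2\pi\mu$ at
the two ends, and angle $2\pi(m+1)$ at a zero of $Q$ of order $m$. As
$Q$ has $4\gamma$ zeros, the Gauss--Bonnet formula shows that its area
is $2\pi(2-2\gamma+4\gamma+2\mu-2)=4\pi(\gamma+\mu)$.
\end{proof}

\subsection{The ends as apparent singularities}

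From now on $N\geqslant2$ is an integer. In this subsection and the
next two we take $\mu=nN$, so that $\theta=N$. For
$1\leqslant j\leqslant N-1$ we set
$$u_j=\frac{\beta(\kappa-j)}{j(N-j)},\qquad
d_j=p+q-(p-q)u_j=(1-u_j)p+\frac{1+u_j}{p},$$
and we define
$$T(p)=\begin{pmatrix}
d_1&-1&&\\-1&d_2&\ddots&\\&\ddots&\ddots&-1\\&&-1&d_{N-1}
\end{pmatrix}.$$
By the Frobenius method, (\ref{heun}) has near $0$ a basis of solutions
\begin{equation}\label{frobenius}
X_+=t^{\rho+N}(1+\rmO(t)),\qquad
X_-=t^\rho\sum_{j\geqslant0}a_jt^j+\varepsilon X_+\log t,
\end{equation}
where $a_0=1$. The coefficient $a_N$ can be chosen freely.

\begin{prop}\label{apparent}
We have
\begin{equation}\label{epsilon}
\varepsilon=\frac{\beta\kappa(p-q)}{N}\det T(p).
\end{equation}
If $\det T(p)=0$, then (\ref{heun}) has a solution $t^\rho P(t)$, where
$P$ is a polynomial of degree $N$ with $P(0)=1$, and both $0$ and
$\infty$ are apparent singularities.
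\end{prop}

\begin{proof}
Set $b_j=j(N-j)a_j$, so that $b_0=b_N=0$, and set $b_{-1}=0$. Since
$pq=1$, formula (\ref{operator}) gives
$$\cL\Big(t^\rho\sum_{j\geqslant0}a_jt^j\Big)
=\sum_{j\geqslant0}R_jt^{\rho+j+1},$$
where
$$R_j=-b_{j-1}+(p+q)b_j-b_{j+1}-\beta(p-q)(\kappa-j)a_j.$$
It also gives $\cL(X_+\log t)=Nt^{\rho+N}(1+\rmO(t))$. Hence
$\cL X_-=0$ implies
$$R_0=\dots=R_{N-2}=0,\qquad R_{N-1}=-N\varepsilon.$$

The equation $R_0=0$ reads $b_1=-\beta\kappa(p-q)$, which is not zero.
For $1\leqslant j\leqslant N-1$ we have $R_j=-b_{j-1}+d_jb_j-b_{j+1}$.
The leading principal minors of $T(p)$ satisfy the corresponding
three-term recurrence. So, for $j\leqslant N-2$, the number
$b_{j+1}/b_1$ is the minor of order $j$, and $R_{N-1}=b_1\det T(p)$.
This proves (\ref{epsilon}).

Assume that $\det T(p)=0$. Then $b_{N-1}\neq0$, since otherwise the
recurrence, read backwards from $b_N=b_{N-1}=0$, would give $b_1=0$. We
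keep $a_0,\dots,a_{N-1}$, we set $a_j=0$ for $j>N$, and we set
$$a_N=-\frac{b_{N-1}}{\beta(p-q)(\kappa-N)}.$$
This makes sense because $\kappa-N=(\mu-1)^2/(4n)\neq0$, and we have
$a_N\neq0$. Then $R_N=0$ by the choice of $a_N$, and $R_j=0$ for $j>N$
because $b_N=0$. So $t^\rho P$ is a solution, where
$P=\sum_{j=0}^Na_jt^j$.

The point $0$ is apparent since $\varepsilon=0$. At $\infty$ there is
always a solution of the form $t^\rho(1+\rmO(1/t))$ without logarithm,
and $t^\rho P\sim a_Nt^{\rho+N}$ is a second one. Hence $\infty$ is
apparent too.
\end{proof}

\subsection{The roots of the determinant}

\begin{prop}\label{roots}
There is a polynomial $\Delta_N$ of degree $N-1$ such that
$p^{N-1}\det T(p)=\Delta_N(p^2)$. Its roots are real, simple and
greater than $1$.
\end{prop}

\begin{proof}
Since $\mu=nN$, we have
$$4n(\kappa-j)=(\mu+1)^2-4nj=4n^2j(N-j)+(\mu+1-2nj)^2.$$
The integer $\mu+1-2nj$ is congruent to $1$ modulo $n$, so it is not
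zero. Therefore
\begin{equation}\label{uj}
u_j=\gamma\left(1+\frac{(\mu+1-2nj)^2}{4n^2j(N-j)}\right)>1.
\end{equation}
The diagonal entries of $pT(p)$ are $(1-u_j)p^2+1+u_j$, and the product
of two opposite off-diagonal entries is $p^2$. So $\det(pT(p))$ is a
polynomial in $p^2$. By (\ref{uj}) it has degree $N-1$, with leading
coefficient $\prod_j(1-u_j)$.

We now use a classical argument on Jacobi matrices. For real
$p\geqslant1$ the matrix $T(p)$ is real and symmetric. Its eigenvalues
are simple, because an eigenvector is determined by its first
coordinate. At $p=1$ its diagonal entries equal $2$, so it is positive
definite. By (\ref{uj}) each $d_j$ is a strictly decreasing function of
$p$ that tends to $-\infty$. Consequently each of the $N-1$ eigenvalues
vanishes exactly once on $(1,+\infty)$, and no two of them vanish at
the same point. This gives $N-1$ distinct roots of $\Delta_N$ in
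$(1,+\infty)$. In view of the degree, there is no other root and these
are simple.
\end{proof}

\subsection{Existence in every genus}

\begin{thm}\label{existence}
Let $\gamma\geqslant1$, $N\geqslant2$ and $\mu=(\gamma+1)N$. Let $p\in\C$
with $p^2\notin\{0,1\}$. The data (\ref{curve}), (\ref{data}) define a
CMC-$1$ immersion of $M_p$ into $\h^3$ if and only if
$\Delta_N(p^2)=0$. This holds for exactly $N-1$ values of $p^2$, all
real and greater than $1$.

For each of them, the immersion is complete, has genus $\gamma$ and
total curvature $-4\pi(\gamma+\mu)$, and has two embedded catenoidal
ends. The projective monodromy group of (\ref{heun}) is cyclic of order
$\gamma+1$.
\end{thm}

\begin{proof}
Assume that $\Delta_N(p^2)\neq0$. By (\ref{epsilon}), the monodromy of
(\ref{heun}) around $0$ is not diagonalizable. Neither is its $n$th
power, which is the monodromy of $F$ around the corresponding puncture
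of $M_p$. So no choice of $F$ has unitary monodromy.

Assume that $\Delta_N(p^2)=0$. The fundamental group of
$\bar\C\setminus\{0,\infty,p,q\}$ is generated by loops around $0$,
$\infty$ and $p$. By proposition \ref{apparent}, the first two have
trivial projective monodromy. The exponents at $p$ are $0$ and $1/n$, so
the third one gives an elliptic transformation of order $n$. Hence the
projective monodromy group is cyclic of order $n$, and (\ref{heun}) is
unitarizable. We conclude by lemma \ref{geometry} and proposition
\ref{roots}.
\end{proof}

Different values of $N$ give different total curvatures, so we obtain
the following statement.

\begin{cor}\label{everygenus}
For every $\gamma\geqslant1$ there exist infinitely many pairwise
noncongruent complete CMC-$1$ surfaces in $\h^3$ of genus $\gamma$ and
finite total curvature with exactly two ends, both embedded. In
particular, inequality (\ref{osserman}) is sharp for $r=2$ in every
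genus.
\end{cor}

\begin{ex}
For $N=2$ we have $u_1=\gamma(1+\frac1{4n^2})$, and the solution is
$$p^2=\frac{\gamma(4n^2+1)+4n^2}{\gamma(4n^2+1)-4n^2}.$$
This gives $p^2=33$ in genus one and $p^2=\frac{55}{19}$ in genus two.
In genus one, $\mu=4$ and
$P(t)=1-\frac{50}{\sqrt{33}}\,t+\frac{25}{9}\,t^2$.
\end{ex}

\subsection{Deformation into irreducible surfaces}

The surfaces of theorem \ref{existence} are reducible. We now let $\mu$
vary. As for the trinoids of \cite{daniel}, the period problem is
expressed in terms of the planes of the reflections in the boundary
arcs of a fundamental domain.

\begin{thm}\label{deformation}
Let $N\geqslant2$ and let $p_0>1$ satisfy $\Delta_N(p_0^2)=0$. There
exist $\delta>0$ and a real analytic function $p(\mu)$, defined for
$|\mu-nN|<\delta$, such that $p(nN)=p_0$ and such that (\ref{heun}) is
unitarizable for the parameters $(\mu,p(\mu))$. The corresponding
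immersions have the properties listed in lemma \ref{geometry}, and they
are irreducible for $\mu\neq nN$.
\end{thm}

\begin{proof}
Let $(\mu,p)$ be real and close to $(nN,p_0)$. We consider
$g=-\vartheta X_2/\vartheta X_1$ on the half-disk
$U=\{|t|<1,\ \im t>0\}$, where the basis $(X_1,X_2)$ of solutions of
(\ref{heun}) is fixed by initial conditions at a point of $U$. The
function $g$ can be continued meromorphically along every path in
$\C\setminus\{0,p,q\}$.

The right hand side of (\ref{curve}) has real coefficients, and the
substitution $t\mapsto1/t$ changes $G$ into a constant multiple of
$1/G$. Hence the reflections $t\mapsto\bar t$ and $t\mapsto1/\bar t$
transform $\rmS g=\rmS G+2Q$ into its conjugate. Consider the four arcs
of $\partial U$
$$J_1=(-1,0),\qquad J_2=(0,q),\qquad J_3=(q,1),\qquad
J_4=\{|t|=1,\ \im t>0\}.$$
Then $g$ maps each $J_i$ into a circle, and it is continued across
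$J_i$ by the reflection $\sigma_i$ in this circle. Let $\Pi_i$ be the
plane of $\h^3$ bounded by this circle. It depends analytically on
$(\mu,p)$. The projective monodromy group of (\ref{heun}) is contained
in the group generated by the $\sigma_i$. So (\ref{heun}) is
unitarizable as soon as the four planes have a common point.

At $t=\pm1$ the form $Q$ is holomorphic, so $g$ has the same local
degree as $G$. This degree is one more than the order of $L$, and it is
odd because $L(1/t)=L(t)$. Therefore $\Pi_4$ is orthogonal to $\Pi_1$
and to $\Pi_3$. At $t=q$ the exponents differ by $1+\beta$, which is
not an integer, so $\Pi_2$ and $\Pi_3$ are distinct and meet along a
geodesic.

For $(\mu,p)=(nN,p_0)$ the monodromy around $0$ is trivial, so
$\Pi_1=\Pi_2$. Then $\Pi_1$ and $\Pi_3$ are two distinct planes
orthogonal to $\Pi_4$ that meet along a geodesic. This geodesic is
invariant under $\sigma_4$. It is not contained in $\Pi_4$, since only
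one plane orthogonal to $\Pi_4$ contains a given geodesic of $\Pi_4$.
So it crosses $\Pi_4$ orthogonally. Consequently, for $(\mu,p)$ close
to $(nN,p_0)$, the planes $\Pi_1$, $\Pi_3$ and $\Pi_4$ meet at a single
point $O$, which depends analytically on $(\mu,p)$. Let $D(\mu,p)$ be
the signed distance from $O$ to $\Pi_2$. We have $D(nN,p_0)=0$.

We compute $D(nN,p)$. Up to its sign, it does not depend on the basis
of solutions, so we may use (\ref{frobenius}) with $a_N=0$. Since
$\rho+N\neq0$, we get
$$\frac{\vartheta X_-}{\vartheta X_+}=\varepsilon(p)\log t+t^{-N}h(t),$$
where $h$ is holomorphic near $0$ and has real coefficients. This
function is real on $J_2$ and has imaginary part $\pi\varepsilon(p)$ on
$J_1$. In the half-space model, $\Pi_2$ and $\Pi_1$ are thus parallel
vertical half-planes at Euclidean distance $\pi|\varepsilon(p)|$. As
$O\in\Pi_1$, we obtain
$$\sinh D(nN,p)=\pm\frac{\pi\varepsilon(p)}{y(p)},$$
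where $y(p)>0$ is the height of $O$. By (\ref{epsilon}) and proposition
\ref{roots}, the function $\varepsilon$ has a simple zero at $p_0$.
Hence $\partial D/\partial p\neq0$ at $(nN,p_0)$. The implicit function
theorem gives a function $p(\mu)$ with $D(\mu,p(\mu))=0$, and lemma
\ref{geometry} applies.

It remains to prove irreducibility. Suppose that the immersion is
reducible for a sequence of values $\mu\neq nN$ tending to $nN$. These
values are not integers, so the monodromy of $F$ around the puncture
above $0$ has two distinct eigenvalues. A reducible unitary group is
diagonalizable. Hence the solution $X_+=t^{\rho+\theta}(1+\rmO(t))$ is
an eigenvector of the whole monodromy group of $F$. A loop around $0$
and $p$ lifts to a closed loop in $M_p$, by (\ref{curve}). Passing to
the limit, we find that for $(\mu,p)=(nN,p_0)$ the solution $X_+$ is an
eigenvector of the monodromy of this loop, which generates the
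projective monodromy group of (\ref{heun}).

Thus $X_+$ is a Frobenius solution at $p$ and at $q$. The solution
$t^\rho P$ is holomorphic at these two points and is not proportional
to $X_+$. So $X_+$ has exponent $1/n$ at $p$ and exponent $1+\beta$ at
$q$. It follows that $X_+$ is the product of
$$t^{\rho+N}(t-p)^{1/n}(t-q)^{1+\beta}$$
by a nonzero polynomial. It then grows at least like $|t|^{\rho+N+2}$
at $\infty$, whereas all solutions are $\rmO(|t|^{\rho+N})$. This is a
contradiction.
\end{proof}

\subsection{Surfaces in de Sitter space}

We use the terminology of \cite{fujimori,fruyy}. If the monodromy of
$F$ lies in $\mathrm{SU}_{1,1}$ and $|g|$ is not identically $1$, then
$F\,\mathrm{diag}(1,-1)\,F^*$ is a CMC-$1$ face in de Sitter space. Its
metric is $(1-|g|^2)^2|Q/\rmd g|^2$, and its singular set is
$\{|g|=1\}$. The face is called complete if this set is compact and the
metric is complete at the ends. For a complete face whose hyperbolic
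Gauss map is meromorphic at the ends, inequality (\ref{osserman})
holds, with equality if and only if the ends are embedded \cite{fruyy}.

\begin{cor}\label{desitter}
For every $\gamma\geqslant1$ there exist complete CMC-$1$ faces in de
Sitter space of genus $\gamma$ with exactly two ends, both embedded.
\end{cor}

\begin{proof}
Take the data of theorem \ref{existence}. We can choose $F$ so that its
monodromy matrices are diagonal and unitary, and then they belong to
$\mathrm{SU}_{1,1}$. The function $|g|$ is well defined on $M_p$, and it
has a limit in $[0,+\infty]$ at each end. Multiplying $F$ on the right
by a positive diagonal matrix does not change the monodromy, and it
multiplies $g$ by an arbitrary positive constant. So we may assume that
neither limit is $1$. Then the singular set is compact, and near the
ends the metric is comparable to the complete metric in (\ref{metric}).
The ends are embedded because $\deg G=\gamma+1$.
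\end{proof}

\section{Application to the ramification of Gauss maps}

Let $G$ be a nonconstant meromorphic function on $\bar M$. For
$b\in\bar\C$, let $\nu_b$ be the least multiplicity of $G$ at a point
of $G^{-1}(b)\cap M$, with $\nu_b=\infty$ if this set is empty. The
totally ramified value number of $G$ on $M$ is
$$\nu(G)=\sum_{b\in\bar\C}\left(1-\frac1{\nu_b}\right).$$
Each omitted value contributes $1$ to this sum. The Riemann--Hurwitz
formula gives the estimate
\begin{equation}\label{hurwitz}
\nu(G)\leqslant2+\frac{2\gamma-2+r}{\deg G}
\end{equation}
of \cite{kkm,kawakami}. For a complete Bryant surface of finite total
curvature with $\gamma=0$ and $r=4$, inequalities (\ref{osserman}) and
(\ref{hurwitz}) give $\nu(G)\leqslant8/3$. We attain this bound by again
making two ends apparent.

\begin{thm}\label{eightthirds}
There exists a complete CMC-$1$ surface in $\h^3$ of genus zero and
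finite total curvature, with four embedded ends, whose hyperbolic Gauss
map $G$ omits two values and satisfies $\nu(G)=8/3$.
\end{thm}

\begin{proof}
Let $M=\bar\C\setminus\{-2,-1,1,2\}$ and, for $c\neq0$, let
$$G=z^3-3z,\qquad\omega=\frac{c\,\rmd z}{(z^2-1)^2(z^2-4)^2}.$$
At $\infty$ the function $G$ has a pole of order $3$ and $\omega$ has a
zero of order $6$. So $(G,\omega)$ is regular on $M$. The form $Q$ has
simple poles at $\pm1$ and double poles at $\pm2$, and the equation for
$Y$ is
\begin{equation}\label{fourends}
Y''-\frac{2z}{z^2-1}Y'+\frac{3c}{(z^2-1)(z^2-4)^2}Y=0.
\end{equation}
It is invariant under $z\mapsto-z$.

At $z=1$ the exponents are $0$ and $2$. With $s=z-1$ we have
$$\frac{2z}{z^2-1}=\frac1s+\frac12+\rmO(s),\qquad
\frac{3c}{(z^2-1)(z^2-4)^2}=\frac c6\left(\frac1s+\frac56+\rmO(s)\right).$$
We substitute $Y=1+y_1s+y_2s^2+\cdots$ in (\ref{fourends}). The terms of
order $-1$ give $y_1=c/6$. The terms of order $0$ do not involve $y_2$,
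and they give
$$0=-\frac{y_1}2+\frac c6\left(y_1+\frac56\right)=\frac{c(c+2)}{36}.$$
We therefore take $c=-2$. Then $1$ and $-1$ are apparent singularities.

At $z=\pm2$ the indicial equation is $\lambda(\lambda-1)-\frac18=0$, so
the exponents differ by $\sqrt{3/2}$. The fundamental group of $M$ is
generated by loops around $1$, $-1$ and $2$. Hence the projective
monodromy group is generated by one elliptic transformation, and
(\ref{fourends}) is unitarizable. Since $\deg G=3$, lemma \ref{closing}
gives a complete surface of finite total curvature with four embedded
ends.

Finally, we have $G-2=(z+1)^2(z-2)$ and $G+2=(z-1)^2(z+2)$, so $G$
omits $2$ and $-2$ on $M$. The value $\infty$ is taken only at
$z=\infty$, with multiplicity $3$, and $G$ has no other branch point in
$M$. Thus $\nu(G)=2+\frac23$.
\end{proof}

In Euclidean space no new surface is needed: the following property of
a classical example seems to have gone unnoticed.

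\begin{prop}\label{three}
The Gauss map $g$ of the Hoffman--Meeks surface of genus two, which is
a complete embedded minimal surface of finite total curvature in
$\R^3$, satisfies $\nu(g)=3$.
\end{prop}

\begin{proof}
By \cite{hm}, this surface is parametrized by the compact Riemann
surface $w^3=z^2(z^2-1)$, punctured at the three points above $z=1$,
$z=-1$ and $z=\infty$. Its Gauss map is a nonzero constant multiple of
$1/w$, so $\nu(g)=\nu(w)$.

The only pole of $w$ is the puncture above $\infty$. So the value
$\infty$ is omitted, and it contributes $1$. The zeros of $w$ are the
two other punctures and the point above $z=0$, where the multiplicity
is $2$. So the value $0$ contributes $\frac12$. Next, we have
$$w^3+\tfrac14=\left(z^2-\tfrac12\right)^2,$$
and $z$ is a local coordinate wherever $w\notin\{0,\infty\}$. So each of
the three cube roots of $-\frac14$ is taken at exactly two points, with
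multiplicity $2$ at both. These values contribute $\frac32$. There is no
other branch point, and therefore $\nu(g)=1+\frac12+\frac32=3$.
\end{proof}

\begin{rem}
We do not know whether $3$ is the largest possible value of $\nu$.
Osserman's problem, which asks whether the Gauss map of a complete
nonflat minimal surface of finite total curvature can omit three
values, is not settled here. Proposition \ref{three} shows that it
cannot be settled by proving that $\nu<3$ for all such surfaces.
\end{rem}

\end{document}
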